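\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\MS{\mathrm{MS}}
\newcommand\SH{\mathrm{SH}}
\newcommand\DM{\mathrm{DM}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\Sm{\mathrm{Sm}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Bl{\mathrm{Bl}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\cc{\mathcal{C}}
\newcommand\oo{\mathcal{O}}
\newcommand\uu{\mathcal{U}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ihom{\underline{Hom}}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator\cofib{cofib}
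\DeclareMathOperator\trdeg{trdeg}

\begin{document}

\title{On perverse homotopy $t$-structures without homotopy invariance, their stalks, and the perversities that define them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko described the perverse homotopy $t$-structure on rational motives over a base in terms of stalks at fields. We prove that this description does not depend on $\af^1$-invariance. Let $S$ be a quasi-compact quasi-separated scheme with a perversity $\delta$; for instance, $S$ may be any noetherian scheme and $\delta$ any function that strictly decreases under specialization. Then the category $\MS(S)$ of non-$\af^1$-invariant motivic spectra carries a compactly generated non-degenerate $t$-structure, both halves of which are detected by local cohomology at the points of smooth $S$-schemes. It restricts to $\SH(S)$, and on Beilinson motives it recovers Bondarko's $t$-structure. No primes are inverted and no resolution of singularities is assumed. We also show that our conditions on $\delta$ are necessary. As a consequence, Morel's stable connectivity theorem holds for $\MS$.
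\end{abstract}

\tableofcontents

\section*{Introduction}

We extend the main result of \cite{bon} (Theorem 3.1.2 there) to cohomology theories that are not homotopy invariant. That theorem concerns the category $\DM(S)$ of Beilinson motives, for $S$ of finite type over an excellent regular scheme of dimension at most $2$ and equipped with a dimension function. It says that both halves of the perverse homotopy $t$-structure are detected by stalks at fields over $S$, and it derives non-degeneracy, exactness properties and gluing from this. We replace $\DM(S)$ by the category $\MS(S)$ of Annala, Hoyois and Iwasa \cite{ahi,atiyah}. It contains $\DM(S)$ and $\SH(S)$ as full subcategories, and it also represents such theories as Hodge cohomology and the algebraic $K$-theory of singular schemes.

Here is the statement. An object $E$ of $\MS(S)$ gives sheaves of spectra $E_j$, $j\in\z$, on smooth $S$-schemes. For a point $x$ of such a scheme $X$, let $\Gamma_xE_j$ be the local cohomology spectrum at $x$. Given a function $\delta:S\to\z$, put $w(x)=\delta(s)-\operatorname{codim}_{X_s}x$, where $s$ is the image of $x$ in $S$. We ask when the classes
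$$\{E:\ \pi_i\Gamma_xE_j=0\text{ for }i<w(x)\},\qquad \{E:\ \pi_i\Gamma_xE_j=0\text{ for }i>w(x)\}$$
form a $t$-structure. If $S$ is noetherian, Theorem \ref{tmain} says that \emph{they do so if and only if $\delta$ strictly decreases under specialization}. Such a function exists on every noetherian scheme. More generally, the theorem gives a necessary and sufficient condition over every quasi-compact quasi-separated $S$ whose local rings have quasi-compact punctured spectra. The condition is the same for $\MS(S)$, $\SH(S)$ and $\DM(S)$. For $\af^1$-invariant $E$ our stalks are the stalks of \cite{bon}, up to reindexing.

The perverse homotopy $t$-structure was introduced by Ayoub \cite[\S2.2]{ay}. Bondarko and D\'eglise \cite{bd} extended the stalk description of \cite{bon} to $\SH[1/p]$ in equal characteristic and to rational motives over more general bases; their proof relies on resolution of singularities or alterations. D\'eglise, Feld and Jin \cite{dfj} studied the heart under similar assumptions. With integral coefficients, Morel's connectivity theorem \cite{mo} was extended to $\SH(S)$ by Schmidt and Strunk \cite{ss}, Druzhinin \cite{dr}, and Bouis and Kundu \cite{bk}, among others. Remark 3.14 of \cite{bk} defines a perverse $t$-structure on $\SH(S)$ by prescribing its non-negative half, and does not describe the other half. All these $t$-structures live on $\af^1$-invariant categories. Without $\af^1$-invariance, the closest result that we know is the homotopy $t$-structure of Binda and Merici \cite{bm} on effective logarithmic motives over a perfect field. We are not aware of a published counterpart for $\MS$, even over a field.

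The arguments of \cite{bon,bd} use Borel--Moore motives, hence the localization theorem, which is not available in $\MS$. The connectivity proofs in \cite{mo,ss,dr,bk} use explicit formulas for $\af^1$-localization. We proceed differently. We first consider a sheaf that is concentrated at a single point of $S$, and truncate it as a Nisnevich sheaf. The effacement method of Gabber and \cite{cthk} computes the local cohomology of the truncations. The main point is then that the truncations still satisfy blow-up excision. This reduces to centres of codimension $2$. There the exceptional fibres are curves, and a count of degrees shows that the defects of the two truncations cannot cancel unless both vanish. Finally, we pass to the whole of $S$ by induction on $\delta$, using the Gersten injectivity over a base of \cite{dr,bk}.

We do not describe the heart by generators and relations, and we prove the $t$-exactness of $a^!$ only for $\af^1$-invariant spectra.

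The paper is arranged as follows. In \S1 we recall $\MS(S)$ and introduce stalks and perversities. In \S2 we truncate spectra that are concentrated at one point of $S$; the key statement is Proposition \ref{pkey}. In \S3 we prove the main theorem, compare it with that of \cite{bon}, and apply it to connectivity and to Cousin complexes.

\section{Preliminaries: motivic spectra, stalks, and perversities}

In \S\ref{snot} we fix conventions, and in \S\ref{sms} we recall the category $\MS(S)$. Stalks are defined in \S\ref{sstalk} and perversities in \S\ref{sperv}.

\subsection{Notation and generated $t$-structures}\label{snot}

Schemes are quasi-compact and quasi-separated, and smooth morphisms are finitely presented. \emph{Open subsets are quasi-compact, and closed subsets have quasi-compact complement}. The phrase ``by compactness'' refers to the constructible topology.

For a spectrum $K$ we write $K\ge m$ if $\pi_iK=0$ for $i<m$. The relations $K\le m$ and $K<m$ are defined similarly. Our $t$-structures are indexed homologically, so $\cc_{\ge0}$ is the class denoted by $\cc^{t\le0}$ in \cite{bon}. We write $\Hom$ for morphisms in a homotopy category and $\ihom$ for internal Hom.

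\begin{pr}\label{pgen}
Let $\mathcal G$ be a set of compact objects of a presentable stable $\infty$-category $\cc$.

1. There is a $t$-structure, said to be generated by $\mathcal G$, for which $\cc_{\ge0}$ is the closure of $\mathcal G$ under colimits and extensions. An object $E$ lies in $\cc_{<0}$ if and only if $\Hom(g[i],E)=0$ for all $g\in\mathcal G$ and $i\ge0$.

2. Suppose that $\cc$ is presentably symmetric monoidal and that $R$ is an algebra with $R\otimes\cc_{\ge0}\subset\cc_{\ge0}$. Then $R$-modules carry a $t$-structure whose two halves are detected by the forgetful functor.
\end{pr}
\begin{proof}
The first part is \cite[Theorem A.1]{ajs}. For the second, take the $t$-structure generated by the modules $R\otimes g$. The forgetful functor is $t$-exact by the first part, and it is conservative.
\end{proof}

\subsection{Motivic spectra without homotopy invariance: a reminder}\label{sms}

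Let $\Sh(S)$ be the category of Nisnevich sheaves of spectra on the category $\Sm_S$ of smooth $S$-schemes. These are the presheaves that vanish on $\emptyset$ and send Nisnevich squares to cartesian squares, so limits and colimits in $\Sh(S)$ are computed sectionwise. Let $h(X)$ be the compact object represented by $X$, and put $h(X/Y)=\cofib(h(Y)\to h(X))$. We set
$$G=h(\p^1/\infty)[-1],\qquad \Omega F=\ihom(G,F).$$
A sheaf has \emph{blow-up excision} if it sends the blow-up square of every closed immersion in $\Sm_S$ to a cartesian square.

The category $\MS(S)$ is obtained from the sheaves with blow-up excision by inverting $G$. This is the Nisnevich version used in \cite{atiyah,hoy2}. By \cite[\S1.3]{ai} it has the following description. A \emph{lax spectrum} is a module $(E_n)_{n\ge0}$ over the algebra $(G^{\otimes n})_{n\geq 0}$ in symmetric sequences in $\Sh(S)$. Then $\MS(S)$ is the full subcategory of those lax spectra for which every $E_n$ has blow-up excision and every structure map $E_n\to\Omega E_{n+1}$ is an equivalence.

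We write $M(X)$ and $M(X/Y)$ for the images of $h(X)$ and $h(X/Y)$ in $\MS(S)$; they are compact. We put $E\{j\}=E\otimes G^{\otimes j}$. For $j\in\z$ the \emph{level} $E_j$ sends $X$ to the mapping spectrum from $M(X)$ to $E\{j\}$, so that $E_j=\Omega E_{j+1}$. For $a:S'\to S$ we have $(a_*E)_j(X)=E_j(X_{S'})$.

The category $\SH(S)$ is the full subcategory of $\af^1$-invariant objects of $\MS(S)$. We let $\DM(S)\subset\SH(S)$ consist of the objects on which $1+\langle-1\rangle$ and all non-zero integers act invertibly, and we write $\q$ for its unit. For noetherian $S$ of finite dimension this is the category of Beilinson motives \cite[Theorem 16.2.13]{cd}. For the six operations and continuity in $\SH$ over general bases, see \cite[Appendix C]{hoy1}.

Following the terminology of \cite{bk}, we call $F\in\Sh(S)$ \emph{deflatable} if the restriction map
$$\ihom(h(\p^1/\infty),F)\to\ihom(h(\af^1),F)$$
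is null. If $F$ is deflatable, then so is $\Omega F$.

\begin{pr}\label{pdefl}
All levels of an object of $\MS(S)$ are deflatable.
\end{pr}
\begin{proof}
By \cite[Theorem 4.1 and Corollary 4.11]{ahi} (see also \cite[\S2]{hoy2}), the inclusions of $\p^1\setminus\infty$ and $\p^1\setminus0$ into $\p^1$ are homotopic in $\MS(S)$ to the constant maps $0$ and $\infty$, respectively. Restricting both homotopies to the point $1$ shows that $0$ and $\infty$ are homotopic. Hence $M(\af^1)\to M(\p^1/\infty)$ is null.
\end{proof}

\subsection{Stalks and d\'evissage}\label{sstalk}

From now on we assume:
\begin{itemize}
\item[(Q)] the punctured spectrum of every local ring of $S$ is quasi-compact.
\end{itemize}
This holds for noetherian schemes. It also holds whenever $S$ has a perversity (Proposition \ref{pperv}), so it does not restrict our existence theorem.

Let $X$ be finitely presented over $S$. A closed subset $Z\subset X$ \emph{isolates} $x\in X$ if it contains $x$ and no proper generization of $x$. By (Q), each $s\in S$ is isolated by some closed $T$. A point $x$ over $s$ is then isolated by any closed $Z\subset X_T$ whose fibre $Z_s$ is the closure of $x$ in $X_s$. Such a $Z$ exists because $X_s$ is noetherian. In particular $X$ satisfies (Q).

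If $Z$ isolates $x$, then $\{x\}$ is the intersection of the sets $Z\cap U$ over the open $U\ni x$. By compactness,
\begin{equation}\label{esmall}
\text{every constructible set containing $x$ contains $Z\cap U$ for some open $U\ni x$.}
\end{equation}

For a Zariski sheaf of spectra $F$ on $X$ put $F_Z(U)=\fib(F(U)\to F(U\setminus Z))$.

\begin{defi}
The \emph{stalk} of $F$ at $x$ is $\Gamma_xF=\varinjlim_{U\ni x}F_Z(U)$, where $Z$ isolates $x$. By (\ref{esmall}) it does not depend on $Z$.
\end{defi}

We also use the \emph{Zariski stalk} $\varinjlim_{U\ni x}F(U)$. For $F\in\Sh(S)$ and smooth $X$, the \emph{henselian stalk} is $F^h_x=\varinjlim F(Y)$, where $Y$ runs through the Nisnevich neighbourhoods of $x$. By excision, $\Gamma_xF$ is unchanged if $X$ is replaced by such a neighbourhood.

A \emph{grading} of a subset $\Sigma\subset X$ is a function $w:\Sigma\to\z$ that strictly decreases under proper specialization and for which all the sets $\{w\le n\}$ are open in $\Sigma$ for the constructible topology. A scheme of finite type over a field is graded by the dimension of points.

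\begin{lem}\label{ldev}
Let $F$ be a Zariski sheaf on $X$, let $Z\subset X$ be closed, and let $\uu$ be a cofiltered family of open subsets. Suppose that $\Sigma=Z\cap\bigcap_{U\in\uu}U$ has a grading and that $\pi_n\Gamma_zF=0$ for all $z\in\Sigma$. Then $\varinjlim_{U\in\uu}\pi_nF_Z(U)=0$.
\end{lem}
\begin{proof}
Let $\alpha\in\pi_nF_Z(U)$. If $\Sigma$ is empty, then by compactness some member of $\uu$ misses $Z$, and we are done.

Otherwise the grading $w$ attains a maximum $p$, on a subset $\Sigma_p$ that is compact in the constructible topology. The set $\Sigma$ is stable under generization in $Z$, so $Z$ isolates every point of $\Sigma_p$. Regard $F_Z$ as a sheaf on $Z$. By hypothesis $\Sigma_p$ is covered by finitely many open subsets $W_i$ of $Z\cap U$ on which $\alpha$ vanishes. By (\ref{esmall}) and compactness, the constructible set $C_i=W_i\setminus\bigcup_{l<i}W_l$ contains an open subset $W'_i$ of $Z$ that contains $\Sigma_p\cap C_i$. The $W_i'$ are disjoint, so $\alpha$ vanishes on their union $W$. Thus $\alpha$ comes from $\pi_nF_{Z_1}(U)$, where $Z_1=Z\setminus W$, and $w<p$ on $\Sigma\cap Z_1$.

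Repeating this gives closed sets $Z_1\supset Z_2\supset\cdots$ whose intersection misses $\Sigma$. By compactness one of them misses $\Sigma$, and the first case applies.
\end{proof}

\begin{coro}\label{cfib}
Let $g:Y\to X$ be a morphism of finitely presented $S$-schemes, $F$ a Zariski sheaf on $Y$, and $x\in X$. If $\pi_n\Gamma_yF=0$ for all $y\in g^{-1}(x)$, then $\pi_n\Gamma_xg_*F=0$.
\end{coro}
\begin{proof}
Apply the lemma to the preimages of a closed set isolating $x$ and of the neighbourhoods of $x$. Then $\Sigma=g^{-1}(x)$, which is of finite type over $\kappa(x)$.
\end{proof}

\begin{defi}
A sheaf $A\in\Sh(S)$ is \emph{concentrated at} $s\in S$ if $A(X)\to A(U)$ is an equivalence for every $X\in\Sm_S$ and every open $U\subset X$ containing $X_s$. An object of $\MS(S)$ is concentrated at $s$ if its levels are.
\end{defi}

Let $T$ isolate $s$. For $F\in\Sh(S)$ we define a fibre sequence
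\begin{equation}\label{eloc}
F_{[s]}\to L_sF\to J_sF,\qquad L_sF(X)=\varinjlim_{V\ni s}F(X_V),\quad J_sF(X)=\varinjlim_{V\ni s}F(X_{V\setminus T}).
\end{equation}
These functors are filtered colimits of internal Homs out of compact objects. They therefore act on $\MS(S)$, levelwise.

\begin{lem}\label{lconc}
1. The sheaf $F_{[s]}$ is concentrated at $s$. The maps $F\to L_sF\leftarrow F_{[s]}$ induce equivalences on $\Gamma_x$ for all $x$ over $s$.

2. Let $A$ be concentrated at $s$. Then $\Gamma_yA=0$ for $y$ not over $s$. If $\pi_n\Gamma_xA=0$ for all $x\in X_s$, then $\pi_nA(X)=0$.
\end{lem}
\begin{proof}
1. By compactness, a closed subset of $X$ that misses $X_s$ also misses $X_{T\cap V}$ for small $V$. This proves the first claim. For the second, compute $\Gamma_x$ using a closed set contained in $X_T$.

2. If $Z$ isolates $y$, then by compactness $Z\cap U$ misses $X_s$ for small $U\ni y$. For the last claim, note that $A(X)\simeq A_{[s]}(X)$ and apply Lemma \ref{ldev} with $\Sigma=X_s$.
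\end{proof}

The definition of concentration and this lemma also apply to Zariski sheaves on a single $X$.

\subsection{On perversities}\label{sperv}

\begin{defi}
A function $\delta:S\to\z$ is a \emph{perversity} if it satisfies two conditions.
\begin{itemize}
\item[(P1)] Let $s\in S$, let $V\ne\kappa(s)$ be a valuation ring of $\kappa(s)$ with centre $t\in S$, and let $\kappa(V)$ be its residue field. Then $\delta(s)>\delta(t)+\trdeg(\kappa(V)/\kappa(t))$.
\item[(P2)] Every set $\{\delta\le n\}$ is open in the constructible topology.
\end{itemize}
\end{defi}

For a point $x$ over $s$ of a smooth $S$-scheme $X$, let $c(x)$ be its codimension in $X_s$. For an arbitrary function $\delta$ we put
$$w(x)=\delta(s)-c(x).$$

\begin{pr}\label{pperv}
I. Let $\delta$ be a perversity on a scheme $S$, where we do not assume (Q).

1. The function $\delta$ is a grading of $S$ and is bounded above, and $S$ satisfies (Q).

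2. If $a:S'\to S$ is finitely presented or integral, then
$$\delta_{S'}(s')=\delta(a(s'))+\trdeg(\kappa(s')/\kappa(a(s')))$$
is a perversity on $S'$.

3. The function $w$ is a grading of every smooth $S$-scheme.

II. On a noetherian scheme, a function is a perversity if and only if it strictly decreases under proper specialization.
\end{pr}
\begin{proof}
I.1. Every proper specialization is realized by a valuation ring, so $\delta$ is a grading. It is bounded above by compactness. The punctured spectrum of $\oo_{S,s}$ is cut out by the condition $\delta>\delta(s)$. It is therefore closed in the constructible topology, hence quasi-compact.

2. Let $W$ be a non-trivial valuation ring of $\kappa(s')$ with centre $t'$. Let $s,t$ be the images of $s',t'$, and put $V=W\cap\kappa(s)$ and $e=\trdeg(\kappa(s')/\kappa(s))$. Condition (P1) reads
$$\delta(s)+e>\delta(t)+\trdeg(\kappa(W)/\kappa(t)).$$
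If $V\ne\kappa(s)$, this follows from (P1) for $V$ and the inequality $\trdeg(\kappa(W)/\kappa(V))\le e$. If $V=\kappa(s)$, then $t=s$, and $\trdeg(\kappa(W)/\kappa(s))<e$ because $W$ is non-trivial.

Condition (P2) is clear for integral $a$. For finitely presented $a$, choose a closed $Z\subset S'$ such that $Z_s$ is the closure of $s'$ in $S'_s$. By Chevalley's theorem the fibres of $Z$ have dimension at most $e$ over a constructible neighbourhood of $s$. We may assume that $\delta\le\delta(s)$ on this neighbourhood. On its preimage in $Z$ we then have $\delta_{S'}\le\delta_{S'}(s')$.

3. The difference $\delta_X-w$ is the relative dimension, which is locally constant.

II. Suppose that $\delta$ strictly decreases. Then $\{\delta\le n\}$ is a union of closed sets, which gives (P2). In the situation of (P1), let $d$ be the dimension of the local ring at $t$ of the closure of $s$. Then $\delta(s)-\delta(t)\ge d$, while $\trdeg(\kappa(V)/\kappa(t))\le d-1$ by Abhyankar's inequality \cite[Theorem 1]{ab}. The converse is I.1.
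\end{proof}

\begin{rema}\label{rperv}
1. On a noetherian scheme every dimension function is a perversity, and so is $\delta(s)=-\dim\oo_{S,s}$. Strictly monotone functions play a similar role for derived categories of noetherian rings; see \cite{hns}.

2. Perversities also exist on zero-dimensional schemes and on spectra of valuation rings of finite rank. By part I.2 they exist on perfections and on absolute integral closures of noetherian schemes.

3. In general (P1) is stronger than strict monotonicity. For a field extension $K/k$, the spectrum of $k+uK[[u]]$ has two points, and (P1) forces the two values of $\delta$ to differ by more than $\trdeg(K/k)$.
\end{rema}

\section{On spectra concentrated at a point of the base}

We fix $s\in S$. In \S\ref{seff} we recall the effacement argument. In \S\ref{strunc} we use it to compute the stalks of Nisnevich truncations. In \S\ref{sbl} we show that truncation is compatible with $\Omega$ and with blow-up excision, and in \S\ref{sspec} we truncate motivic spectra.

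\subsection{Effacement}\label{seff}

This subsection contains no new ideas. The method is that of \cite{cthk}, carried out over a base as in \cite{dr} and \cite[\S3]{bk}. We include the proof because we need a version with supports.

We use the following consequence of Gabber's presentation lemma (\cite[Theorem 3.1.1]{cthk}, and \cite{hk} for finite fields). Let $Y$ be smooth and irreducible of dimension $d$ over a field, let $Z\subsetneq Y$ be closed, and let $x\in Z$. Then near $x$ there is an \'etale map $\varphi=(\psi,u):Y\to\af^{d-1}\times\af^1$ such that $\kappa(\varphi(x))=\kappa(x)$ and $\psi|_Z$ is quasi-finite at $x$.

\begin{lem}\label{leff}
Let $F\in\Sh(S)$ be deflatable, $X\in\Sm_S$, $x\in X_s$, and $p\ge0$. Let $Z\subset X$ be closed, with $Z_s$ of codimension at least $p+1$ in $X_s$. Then there are a Nisnevich neighbourhood $Y$ of $x$ and a closed $Z'\subset Y$ containing the preimage of $Z$, with $Z'_s$ of codimension at least $p$ in $Y_s$, such that $F_Z(X)\to F_{Z'}(Y)$ is null.
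\end{lem}
\begin{proof}
We may assume that $x\in Z$, that $S$ and $X$ are affine, and that $X_s$ is irreducible of dimension $d$. Give $Z$ a finitely presented scheme structure. Choose $\varphi$ as above for $(X_s,Z_s,x)$ and lift its coordinates. After shrinking $X$ we obtain an \'etale map $\varphi=(\psi,u):X\to\af^{d-1}_S\times\af^1$.

Over the henselization of $\af^{d-1}_S$ at $\psi(x)$, the scheme $Z$ splits as $Z_1\sqcup Z_2$, where $Z_1$ is finite and local with closed point $x$. The map $\varphi|_{Z_1}$ is finite and unramified, and it does not extend the residue field at $x$. By Nakayama's lemma it is a closed immersion. The splitting, the finiteness of $Z_1$ and this closed immersion descend to a Nisnevich neighbourhood $V$ of $\psi(x)$.

The inclusion $Z_1\to\varphi^{-1}\varphi(Z_1)$ is a section of an \'etale map, hence open. Remove $Z_2$ and $\varphi^{-1}\varphi(Z_1)\setminus Z_1$ from $X\times_{\af^{d-1}_S}V$, and call the result $Y$. The preimage of $Z$ in $Y$ is $Z_1$, and excision gives
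$$F_{Z_1}(Y)\simeq F_{\varphi(Z_1)}(\af^1_V)\simeq F_{\varphi(Z_1)}(\p^1_V).$$
Let $W=\psi(Z_1)\subset V$, and let $Z'$ be its preimage in $Y$. We have $\dim W_s\le d-p-1$ and $Y\to V$ is smooth, so $Z'_s$ has codimension at least $p$. Since $\varphi(Z_1)$ misses the section at infinity, the map $F_{Z_1}(Y)\to F_{Z'}(Y)$ factors through
$$\ihom(h(\p^1/\infty),F)_W(V)\to\ihom(h(\af^1),F)_W(V).$$
This map is null because $F$ is deflatable.
\end{proof}

\begin{coro}\label{cinj}
Let $F$ be deflatable. Suppose that for all $X\in\Sm_S$ the Zariski stalks of $F$ at the generic points of $X_s$ are $\ge m$. Then $F^h_x\ge m$ for all points $x$ over $s$.
\end{coro}
\begin{proof}
Represent an element of $\pi_nF^h_x$, $n<m$, by $\alpha\in\pi_nF(X)$ with $X_s$ irreducible. It vanishes near the generic point of $X_s$, so it comes from $F_Z(X)$ for a closed $Z$ with $Z_s\ne X_s$. Now apply the lemma with $p=0$.
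\end{proof}

\subsection{Truncations and coniveau towers}\label{strunc}

Let $t_s$ be the $t$-structure on $\Sh(S)$ generated by the objects $h(X)$ and by all shifts of the objects $h(X/U)$, where $U\supset X_s$ is open. Write $\tau^s_{\ge m}$ and $\tau^s_{<m}$ for its truncations. By Proposition \ref{pgen}, a sheaf $A$ is $<m$ for $t_s$ if and only if it is concentrated at $s$ and $A(X)<m$ for all $X$. In particular, both truncations of a sheaf concentrated at $s$ are concentrated at $s$.

\begin{pr}\label{pger}
1. A sheaf $F$ is $\ge m$ for $t_s$ if and only if $F^h_x\ge m$ for all $x$ over $s$.

2. Let $A$ be deflatable and concentrated at $s$. Then for every $x$ over $s$, the map $\Gamma_x\tau^s_{\ge m}A\to\Gamma_xA$ identifies its source with $\tau_{\ge m-c(x)}\Gamma_xA$.
\end{pr}
\begin{proof}
Fix $x$ over $s$ and put $c=c(x)$. The functor $F\mapsto F^h_x$ preserves colimits and sends $h(X)$ to the suspension spectrum of a set. It kills $h(X/U)$ for $U\supset X_s$, since a map from a local scheme to $X$ that sends the closed point into $X_s$ factors through $U$. Together with the description of the negative objects, this shows that the functor is $t$-exact for $t_s$.

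Let $A$ be concentrated at $s$. On each smooth $Y$ it is the direct image of a Zariski sheaf on the noetherian space $Y_s$. Put $A^{(p)}(Y)=\varinjlim A_Z(Y)$, where $Z_s$ has codimension at least $p$. As usual (see \cite[\S1]{cthk}), the cofibre of $A^{(p+1)}(Y)\to A^{(p)}(Y)$ is the sum of the $\Gamma_yA$ over the points $y\in Y_s$ with $c(y)=p$. Passing to the colimit over the Nisnevich neighbourhoods $Y$ of $x$, we obtain fibre sequences
$$B^{p+1}(A)\to B^p(A)\to C^p(A),\qquad C^p(A)=\varinjlim_Y\bigoplus_{y\in Y_s,\ c(y)=p}\Gamma_yA.$$
Here $B^0(A)=A^h_x$. Also $B^c(A)=\Gamma_xA$, because near $x$ a closed subset of $Y_s$ of codimension at least $c$ is contained in the closure of $x$.

1. These sequences and induction on $c$ show that a sheaf concentrated at $s$ whose henselian stalks over $s$ vanish has zero stalks. It is then zero by Lemma \ref{lconc}. Apply this to $\tau^s_{<m}F$.

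2. Put $A'=\tau^s_{\ge m}A$ and argue by induction on $c$. The induction hypothesis gives $C^p(A')=\tau_{\ge m-p}C^p(A)$ for $p<c$. We claim that
$$B^p(A')=\tau_{\ge m-p}B^p(A)\quad\text{for }0\le p\le c.$$
This holds for $p=0$. Suppose that it holds for some $p<c$. By Lemma \ref{leff} the map $B^{p+1}(A)\to B^p(A)$ is zero on homotopy groups. Hence $\pi_nB^p(A)\to\pi_nC^p(A)$ is injective, with cokernel $\pi_{n-1}B^{p+1}(A)$. The corresponding map for $A'$ is the same one if $n\ge m-p$, and is $0\to0$ otherwise. The long exact sequence for $A'$ now gives the claim for $p+1$. The case $p=c$ is our assertion.
\end{proof}

\subsection{Tate twists and blow-ups}\label{sbl}

The comparison of two blow-ups in the next proof is well known. It is used in a similar way for logarithmic motives in \cite[\S7]{bpo}.

\begin{lem}\label{ltwo}
If $F\in\Sh(S)$ has blow-up excision for centres of codimension $2$, then it has blow-up excision.
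\end{lem}
\begin{proof}
Write $F(X,Z)=\fib(F(X)\to F(Z))$. For smooth closed $Y,Z\subset X$ with smooth intersection put $F(X;Y,Z)=\fib(F(X,Y)\to F(Z,Y\cap Z))$. This expression is symmetric in $Y$ and $Z$.

We use induction on the codimension $c$ of the centre $Z\subset X$. The cases $c\le1$ are trivial, so let $c\ge3$. The question is Zariski local on $X$. We may therefore choose a smooth closed $Y\subset X$ that contains $Z$ as a divisor.

Let $X_1=\Bl_ZX$, with exceptional divisor $D_1$, and let $Y_1\simeq Y$ be the strict transform of $Y$. Let $X_2=\Bl_YX$, with exceptional divisor $D_2$, and let $Z_2\subset D_2$ be the preimage of $Z$; it has codimension $2$ in $X_2$. Both $\Bl_{Y_1}X_1$ and $\Bl_{Z_2}X_2$ are the blow-up $B$ of the product of the ideals of $Y$ and $Z$. Let $D_1',D_2'\subset B$ be the strict transforms of $D_1,D_2$. Then $D_1'=\Bl_{Y_1\cap D_1}D_1$ is the exceptional divisor over $X_2$, and $D_2'$ is the exceptional divisor over $X_1$. Moreover $(D_2',D_1'\cap D_2')\simeq(D_2,Z_2)$. Consider the square
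$$\begin{CD}
F(X;Y,Z)@>>>F(X_1;Y_1,D_1)\\
@VVV@VVV\\
F(X_2;D_2,Z_2)@>>>F(B;D_2',D_1').
\end{CD}$$
The left arrow is $F(X,Y)\to F(X_2,D_2)$, an equivalence by excision in codimension $c-1$. The right arrow is an equivalence by excision for $Y_1\subset X_1$ and for $Y_1\cap D_1\subset D_1$, both of codimension $c-1$. The bottom arrow is an equivalence by excision for $Z_2\subset X_2$. Hence the top arrow is an equivalence. Since $(Y_1,Y_1\cap D_1)\simeq(Y,Z)$, we get $F(X,Z)\simeq F(X_1,D_1)$.
\end{proof}

\begin{pr}\label{pkey}
Let $A$ be deflatable and concentrated at $s$. Put $A'=\tau^s_{\ge m}A$ and $A''=\tau^s_{<m}A$.

I. The map $\Omega A\to\Omega A''$ identifies $\Omega A''$ with $\tau^s_{<m}\Omega A$.

II. If $A$ has blow-up excision, then so do $A'$ and $A''$.
\end{pr}
\begin{proof}
By Proposition \ref{pger}, for all $y$ over $s$ we have
\begin{equation}\label{ebound}
\Gamma_yA'\ge m-c(y),\qquad \Gamma_yA''\le m-c(y)-1.
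\end{equation}

I. Let $x\in X_s$ and $c=c(x)$, and put $n=m-c-1$. Let $g:\p^1_X\to X$ be the projection. For any sheaf $F$, the restriction to $X$ of $PF:=\Omega F[-1]$ is a direct summand of $g_*F$. The generic point $\eta$ of $g^{-1}(x)$ has $c(\eta)=c$, and the other points $y$ of this fibre have $c(y)=c+1$. So (\ref{ebound}) and Corollary \ref{cfib} give
$$\Gamma_xPA'\ge n,\qquad\Gamma_xPA''\le n.$$

We show that $\pi_n\Gamma_xPA''=0$. First, the restriction $\pi_n\Gamma_xg_*A''\to\pi_n\Gamma_\eta A''$ is injective. Indeed, an element of its kernel comes from a class whose support misses $\eta$. Since $\pi_n\Gamma_yA''=0$ at the closed points $y$ of $g^{-1}(x)$, Lemma \ref{ldev} shows that this class vanishes over a neighbourhood of $x$. Now consider the square
$$\begin{CD}
\pi_n\Gamma_xPA@>>>\pi_n\Gamma_xPA''\\
@VVV@VVV\\
\pi_n\Gamma_\eta A@>>>\pi_n\Gamma_\eta A''.
\end{CD}$$
The right arrow is injective. The top arrow is surjective because $\pi_{n-1}\Gamma_xPA'=0$. The left arrow factors through restriction to $\af^1_X$, so it is zero by deflatability. Hence $\pi_n\Gamma_xPA''=0$.

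We have proved that $\Gamma_x\Omega A'\ge m-c$ and $\Gamma_x\Omega A''<m-c$. The sheaf $\Omega A''$ is concentrated at $s$, so by Lemma \ref{lconc} it is $<m$ for $t_s$. This gives a map $\tau^s_{<m}\Omega A\to\Omega A''$ under $\Omega A$. By Proposition \ref{pger} applied to $\Omega A$, the stalk at $x$ of either side is the truncation $\tau_{<m-c}\Gamma_x\Omega A$. So the map is an equivalence, again by Lemma \ref{lconc}.

II. By Lemma \ref{ltwo} it suffices to consider a blow-up $b:B\to X$ whose centre $Z$ has codimension $2$. The exceptional divisor $e:D\to Z$ is a $\p^1$-bundle. For $F$ concentrated at $s$, the total fibre of $F$ on the blow-up square is a Zariski sheaf on $X$. It is concentrated at $s$ and vanishes outside $Z$. By Lemma \ref{lconc} it is zero if and only if its stalks at the points $x\in Z_s$ are zero. Up to a shift, such a stalk is
$$K(F)=\fib(N_1(F)\to N_2(F)),$$
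where
$$N_1(F)=\cofib(\Gamma_xF\to\Gamma_xb_*F),\qquad N_2(F)=\cofib(\Gamma_x(F|_Z)\to\Gamma_xe_*(F|_D)).$$

Let $c$ be the codimension of $x$ in $X_s$. The points of the curve $b^{-1}(x)$ have codimension $c-1$ or $c$ in $B_s$, and codimension $c-2$ or $c-1$ in $D_s$. Since $e$ has a section near $x$, the spectrum $N_2(F)$ is a summand of $\Gamma_xe_*(F|_D)$. Now (\ref{ebound}) and Corollary \ref{cfib} yield
\begin{align*}
N_1(A')&\ge m-c,& N_2(A')&\ge m-c+1,\\
N_1(A'')&\le m-c,& N_2(A'')&\le m-c+1.
\end{align*}
Therefore $K(A')\ge m-c$ and $K(A'')\le m-c$. On the other hand $K(A)=0$, so $K(A'')\simeq K(A')[1]\ge m-c+1$. It follows that $K(A')=K(A'')=0$.
\end{proof}

\subsection{Truncating motivic spectra}\label{sspec}

The following lemma will let us restrict truncations to $\SH(S)$ and $\DM(S)$. Put $N(E)=\cofib(E\to\ihom(M(\af^1),E))$, so that $E\in\SH(S)$ if and only if $N(E)=0$.

\begin{lem}\label{lsub}
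Let $\delta:S\to\z$ be any function. Let $E'\to E\to E''$ be a fibre sequence in $\MS(S)$ with $\Gamma_xE'_j\ge w(x)$ and $\Gamma_xE''_j<w(x)$ for all $x$ and $j$.

1. If $E\in\SH(S)$, then all stalks of $N(E')$ and $N(E'')$ vanish.

2. If an endomorphism of the unit acts invertibly on $E$, then it acts invertibly on all stalks of $E'$ and $E''$.
\end{lem}
\begin{proof}
1. On the fibre of $\af^1_X\to X$ over $x$, the function $w$ takes the values $w(x)$ and $w(x)-1$. The functor $N$ is a summand of $\ihom(M(\af^1),-)$. So Corollary \ref{cfib} gives $\Gamma_xN(E')_j\ge w(x)-1$ and $\Gamma_xN(E'')_j\le w(x)-1$. Since $N(E'')\simeq N(E')[1]$, both stalks vanish.

2. The stalks of $E'$ and $E''$ are truncations of those of $E$.
\end{proof}

\begin{theo}\label{tloc}
Let $E\in\MS(S)$ be concentrated at $s$, and let $m\in\z$. There is a morphism $E\to\tau^s_{<m}E$ in $\MS(S)$ with the following properties.

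1. On each level it is the truncation $E_j\to\tau^s_{<m}E_j$. In particular, on the stalk at a point $x$ over $s$ it is the truncation $\tau_{<m-c(x)}$.

2. If $H\in\MS(S)$ satisfies $(H_j)^h_x\ge m$ for all $j$ and all $x$ over $s$, then $\Hom(H,\tau^s_{<m}E)=0$.

3. If $E\in\DM(S)$, then $\tau^s_{<m}E\in\DM(S)$.
\end{theo}
\begin{proof}
Let $t_s^G$ be the $t$-structure on $\Sh(S)$ generated by the objects $g\otimes G^{\otimes k}$, where $g$ is a generator of $t_s$ and $k\ge0$. Its non-negative part is stable under $G\otimes-$. A sheaf $F$ is $<m$ for $t_s^G$ if and only if all the $\Omega^kF$ are $<m$ for $t_s$. Give symmetric sequences the levelwise $t$-structure induced by $t_s^G$. By Proposition \ref{pgen}(2), lax spectra then carry a $t$-structure whose truncations are computed levelwise by $t_s^G$. Let $E\to E''$ be the truncation of $E$ in degrees $<m$.

The levels $E_n$ are deflatable by Proposition \ref{pdefl}. The sheaf $\tau^s_{\ge m}E_n$ is $\ge m$ for $t_s^G$. By repeated use of Proposition \ref{pkey}(I), the sheaf $\tau^s_{<m}E_n$ is $<m$ for $t_s^G$. Hence $E''_n=\tau^s_{<m}E_n$. These sheaves have blow-up excision by Proposition \ref{pkey}(II). By Proposition \ref{pkey}(I), both $E_n\to E''_n$ and $E_n\simeq\Omega E_{n+1}\to\Omega E''_{n+1}$ are $t_s$-truncations. So the structure map $E''_n\to\Omega E''_{n+1}$ is an equivalence, and $E''\in\MS(S)$.

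Put $\tau^s_{<m}E=E''$. Part 1 holds for $j\ge0$ by construction and for $j<0$ by Proposition \ref{pkey}(I); the statement on stalks is Proposition \ref{pger}(2). In part 2, Proposition \ref{pger}(1) shows that the lax spectrum $H$ is $\ge m$, so it is orthogonal to $E''$. Part 3 follows from Lemma \ref{lsub} with $\delta(s)=m$, because an object concentrated at $s$ with zero stalks is zero.
\end{proof}

\section{Main results: the perverse homotopy $t$-structure and its consequences}

In \S\ref{smain} we state the main theorem and construct the $t$-structure. In \S\ref{snec} we prove that (P1) and (P2) are necessary. In \S\ref{sapp} we compare the theorem with that of \cite{bon} and give two applications.

\subsection{The $t$-structure and its main properties}\label{smain}

\begin{defi}
For a function $\delta:S\to\z$ put
\begin{align*}
\MS(S)^\delta_{\ge0}&=\{E:\ \Gamma_xE_j\ge w(x)\text{ for all }j\in\z,\ X\in\Sm_S,\ x\in X\},\\
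\MS(S)^\delta_{\le0}&=\{E:\ \Gamma_xE_j\le w(x)\text{ for all }j\in\z,\ X\in\Sm_S,\ x\in X\}.
\end{align*}
We say that $\delta$ \emph{defines a $t$-structure} on a full stable subcategory of $\MS(S)$ if the intersections of these two classes with the subcategory form a $t$-structure. We denote it by $t^\delta$.
\end{defi}

\begin{theo}\label{tmain}
I. Let $S$ satisfy (Q). For a function $\delta:S\to\z$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\delta$ is a perversity;
\item[(b)] $\delta$ defines a $t$-structure on $\MS(S)$;
\item[(c)] $\delta$ defines a $t$-structure on $\SH(S)$;
\item[(d)] $\delta$ defines a $t$-structure on $\DM(S)$.
\end{itemize}

In the remaining parts $\delta$ is a perversity.

II.1. The $t$-structure $t^\delta$ on $\MS(S)$ is generated by the compact objects
$$M(X/(X\setminus Z))\{j\}[w(Z)],\qquad w(Z)=\max_{z\in Z}w(z),$$
where $X\in\Sm_S$, $Z\subset X$ is closed and non-empty, and $j\in\z$.

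2. It is non-degenerate, and the twists $\{j\}$ are $t$-exact.

3. An object $E$ is non-negative if and only if $(E_j)^h_x\ge\delta(s)$ for all $j$, all $s\in S$, and all $x$ over $s$.

III. Let $a:S'\to S$ be finitely presented, and equip $S'$ with $\delta_{S'}$.

1. If $a$ is smooth of relative dimension $d$, then $a^*[d]$ is $t$-exact.

2. If the fibres of $a$ have dimension at most $r$, then $a_*$ sends $\MS(S')_{\ge0}$ to $\MS(S)_{\ge0}$ and $\MS(S')_{\le0}$ to $\MS(S)_{\le r}$.

3. If $a$ is separated, then $a^!:\SH(S)\to\SH(S')$ is $t$-exact.

IV. Let $T\subset S$ be closed, with open complement $u:U\to S$. Then $t^\delta$ is glued from its restriction to the kernel of $u^*$ and from $t^\delta$ on $\MS(U)$. On $\SH(S)$ it is glued from the $t$-structures on $\SH(T)$ and $\SH(U)$, and the same holds for $\DM$.
\end{theo}

\begin{proof}
The implication (d)$\Rightarrow$(a) is proved in \S\ref{snec}. Here we prove the rest.

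\emph{(a)$\Rightarrow$(b) and II.1.} By Proposition \ref{pperv}, $w$ is a grading of every smooth $S$-scheme, so Lemma \ref{ldev} applies throughout. In particular, an object with zero stalks is zero. Let $t$ be the $t$-structure generated by the objects listed in II.1.

An object $E$ is $<0$ for $t$ if and only if $(E_j)_Z(X)<w(Z)$ for all $X,Z,j$. By Lemma \ref{ldev} this holds if $\Gamma_xE_j<w(x)$ for all $x$ and $j$. Conversely, if $Z$ isolates $x$, then $w(Z\cap U)=w(x)$ for small $U\ni x$ by (\ref{esmall}), and we may pass to the colimit over $U$. Thus the non-positive part of $t$ is $\MS(S)^\delta_{\le0}$.

Now let $E$ be $\ge0$ for $t$. We prove that $\Gamma_xE_j\ge w(x)$ for all $x$ over $s$, by descending induction on $\delta(s)$. This is possible because $\delta$ is bounded above. So assume the bound over all proper generizations of $s$, and consider the sequence $E_{[s]}\to L_sE\to J_sE$ of (\ref{eloc}), formed with a closed set $T$ isolating $s$.

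Let $\eta$ be a generic point of a fibre $X_s$. The Zariski stalk of $(J_sE)_j$ at $\eta$ is $\varinjlim_{U\ni\eta}E_j(U\setminus X_T)$. The intersection of the sets $U\setminus X_T$ consists of the proper generizations $y$ of $\eta$. These lie over proper generizations of $s$, so
$$\Gamma_yE_j\ge w(y)\ge w(\eta)+1=\delta(s)+1.$$
By Lemma \ref{ldev} the Zariski stalk is $\ge\delta(s)+1$. Proposition \ref{pdefl} and Corollary \ref{cinj} now give
\begin{equation}\label{ej}
((J_sE)_j)^h_x\ge\delta(s)+1\quad\text{for all $j$ and all $x$ over $s$.}
\end{equation}

Let $\rho:E_{[s]}\to A=\tau^s_{<\delta(s)}E_{[s]}$ be the morphism given by Theorem \ref{tloc}. By (\ref{ej}) and part 2 of that theorem, $\Hom(J_sE[-1],A)=0$. Hence $\rho$ extends to a morphism $L_sE\to A$. We have $\Gamma_xA_j<w(x)$ for all $x$, so $A$ is $<0$ for $t$, and the composite $E\to L_sE\to A$ is zero. By Lemma \ref{lconc}(1), on the stalk at a point $x$ over $s$ this composite is the truncation $\Gamma_xE_j\to\tau_{<w(x)}\Gamma_xE_j$. Therefore $\Gamma_xE_j\ge w(x)$, which completes the induction.

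Thus each functor $E\mapsto\Gamma_xE_j[-w(x)]$ is $t$-exact for $t$. These functors are jointly conservative, so they detect both halves of $t$. This proves (b) and II.1.

\emph{(b)$\Rightarrow$(c)$\Rightarrow$(d).} If $\delta$ defines a $t$-structure on a subcategory, then an object of it with zero stalks is both $\ge1$ and $\le0$, hence zero. So Lemma \ref{lsub} shows that the truncations preserve $\SH(S)$ and $\DM(S)$.

II.2. This follows from the definition of $t^\delta$ and the conservativity of stalks.

3. If $E\ge0$, then by Lemma \ref{ldev} the Zariski stalk of $E_j$ at a generic point of $X_s$ is $\ge\delta(s)$. Corollary \ref{cinj} gives the bound on henselian stalks. Conversely, assume this bound and use the same induction on $\delta(s)$ as above. The induction hypothesis yields (\ref{ej}). Since $E$ and $L_sE$ have the same henselian stalks over $s$, those of $E_{[s]}$ are $\ge\delta(s)$. Proposition \ref{pger} then gives $\Gamma_xE_j\ge w(x)$ for $x$ over $s$.

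III. Write $w'$ for the function attached to $\delta_{S'}$.

1. For $Y$ smooth over $S'$ we have $(a^*E)_j(Y)=E_j(Y)$ and $w'=w+d$.

2. Let $X\in\Sm_S$, and let $y\in X_{S'}$ lie over $x\in X$. Then $w'(y)=w(x)+\trdeg(\kappa(y)/\kappa(x))$, which lies between $w(x)$ and $w(x)+r$. Apply Corollary \ref{cfib} to $X_{S'}\to X$.

3. By part 1 the question is Zariski local on $S'$ and $S$. So it suffices to treat a projection $\af^d_S\to S$ and a closed immersion $i:T\to S$. In the first case $a^!\simeq a^*\{d\}[d]$, and part 1 applies. In the second, $i_*i^!E$ is the fibre of $E\to u_*u^*E$, where $u$ is the complementary open immersion. Its stalks are those of $E$ over $T$ and are zero elsewhere, so $i_*i^!$ is $t$-exact. The functor $i_*$ is fully faithful, and it is $t$-exact by part 2. Hence $i^!$ is $t$-exact.

IV. The functor $u^*$ has fully faithful left and right adjoints, so it defines a gluing datum. It is $t$-exact by III.1. Hence $t^\delta$ restricts to its kernel and is the glued $t$-structure; see \cite[Remark 1.3.7(2)]{bon}. For $\SH$ and $\DM$, the localization theorem identifies this kernel with the category over $T$ by means of $i_*$, which is $t$-exact by III.2.
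\end{proof}

\begin{rema}
1. Other coefficients can be used. Let $R$ be an algebra in $\MS(S)$ that lies in the closure of the objects $M(Y)\{j\}$ under colimits and extensions. Since $w\le w(Z)$ on $Z\times_SY$, part II.1 shows that $R\otimes-$ preserves non-negative objects. By Proposition \ref{pgen}(2), the stalk conditions define a $t$-structure on $R$-modules. The same argument applies in $\SH(S)$, where $t^\delta$ is generated by the $\af^1$-localizations of our generators.

2. The bounds in III.2 agree with those of \cite{bd}. In \cite[Theorem 3.1.2(II.2)]{bon} the interval appears shifted by $r$. The projection $a:\af^1_S\to S$, for which $a_*a^!E\simeq E\{1\}[1]$ in $\SH(S)$, fixes the normalization.
\end{rema}

\subsection{On the necessity of the perversity conditions}\label{snec}

We need a standard consequence of the method of Bloch and Srinivas \cite{bs}.

\begin{lem}\label{lbs}
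For every field $k$ and every $r\ge0$ there is a smooth projective geometrically connected $k$-variety $Y$ of dimension $r$ with the following property. For every non-empty open $U\subset Y$ and every extension $\kappa$ of $k(Y)$, the tautological $\kappa$-point has non-zero class in $\CH^r(U_\kappa)_\q$.
\end{lem}
\begin{proof}
For $r=0$ take a point. For $r>0$ take $Y=C_k^r$, where $C$ is an elliptic curve over the prime field, chosen ordinary in positive characteristic. Field extensions are injective on rational Chow groups, so we may take $\kappa=k(Y)$.

Suppose that the class vanishes. By the localization sequence, the diagonal in $\CH^r(Y\times Y)_\q$ is a sum of cycles supported on $D\times Y$ and on $Y\times D$, for some divisor $D$. Over $\bar k$, choose a smooth projective $D'$ of pure dimension $r-1$ that surjects onto $D$, by de Jong's theorem. Then the identity of $H^r(Y)$ factors through $H^{r-2}(D')(-1)\oplus H^r(D')$. By hard Lefschetz, $H^r(D')\simeq H^{r-2}(D')(-1)$. All these data are defined over a finitely generated field.

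In characteristic $0$ we use Betti cohomology and obtain a contradiction with $H^{r,0}(Y)\ne0$. In characteristic $p$ we use $\ell$-adic cohomology and specialize to a finite field $\mathbb F_q$. Every Frobenius eigenvalue on $H^r(C^r)$ is then $q$ times an algebraic integer. But the $r$th power of the unit root of $C$ is such an eigenvalue, and it is a $p$-adic unit.
\end{proof}

\begin{lem}\label{lval}
Let $V$ be a valuation ring that is not a field. Let $j:\spe K\to\spe V$ and $i:\spe\kappa\to\spe V$ be its generic and closed points, and put $R=i^*j_*\q\in\DM(\kappa)$. For every smooth $\kappa$-scheme $U$, the unit $\q\to R$ induces an injection
$$\CH^r(U)_\q=\Hom(M(U),\q(r)[2r])\to\Hom(M(U),R(r)[2r]).$$
\end{lem}
\begin{proof}
Consider the pairs $(A,f)$, where $A\subset V$ is a finitely generated subring and $f\ne0$ lies in the centre $\mathfrak p\subset A$ of $V$. Order them by inclusion and divisibility. Then $V=\varinjlim A$ and $K=\varinjlim A[1/f]$. By continuity, $R$ is the colimit of the pullbacks $R_{A,f}$ to $\kappa$ of the objects $(\spe A[1/f]\to\spe A)_*\q$. Since $M(U)$ is compact, a class $\alpha$ in the kernel already vanishes with coefficients in some $R_{A,f}$.

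Choose a discrete valuation ring $O$ of the fraction field of $A$ that dominates $A_{\mathfrak p}$ and is essentially of finite type over $A$. Let $i_O,j_O$ be its closed and generic points, and let $\kappa_O$ be its residue field. Absolute purity \cite[Theorem 14.4.1]{cd} gives a triangle
$$\q(-1)[-2]\to\q\to i_O^*j_{O*}\q.$$
The first map lies in $\CH^1(\spe\kappa_O)_\q=0$, so the second has a retraction. Let $\kappa'$ be a common extension of $\kappa$ and $\kappa_O$ over $\kappa(\mathfrak p)$. Over $\kappa'$, base change gives a map from $R_{A,f}$ to $i_O^*j_{O*}\q$ that is compatible with the units. So $\q\to R_{A,f}$ has a retraction over $\kappa'$. Hence $\alpha$ vanishes in $\CH^r(U_{\kappa'})_\q$, and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(a) in Theorem \ref{tmain}]
Assume that $\delta$ defines a $t$-structure on $\DM(S)$. The functors $E\mapsto\pi_{w(x)}\Gamma_xE_j$ are exact and jointly conservative on its heart, so they are jointly faithful there. Consequently:
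\begin{itemize}
\item[($*$)] a morphism from a non-negative object to a non-positive object is zero if it is zero on all stalks.
\end{itemize}

\emph{Condition (P1).} Take $s,V,t$ as in (P1); note that $t\ne s$. Suppose that $\delta(s)\le\delta(t)+r$ for an integer $r$ with $0\le r\le\trdeg(\kappa(V)/\kappa(t))$. Replace $V$ by an extension to an algebraic closure $K$ of $\kappa(s)$. Then $V$ is henselian and its residue field $\kappa$ is algebraically closed. Let $v:\spe V\to S$ be the structure map. In the notation of Lemma \ref{lval}, consider the adjunction morphism
$$\theta:E=v_*j_*\q\to v_*i_*R=H.$$
The object $E$ is concentrated at $s$, and $H$ is concentrated at $t$.

The Zariski stalk of $E_n$ at a generic point of $X_s$ has homotopy groups $\pi_l=H^{n-l}(-,\q(n))$, evaluated on a finite product of fields. These vanish for $l<0$. By Corollary \ref{cinj} and Proposition \ref{pger}, the object $E[\delta(s)]$ is non-negative. By Theorem \ref{tloc}, the object $A=\tau^t_{<1-r}H$ lies in $\DM(S)$, and $A[\delta(s)]$ is non-positive because $\delta(s)-r\le\delta(t)$. At every point, one of $E$ and $A$ has zero stalks. By ($*$), the composite $E\to H\to A$ is zero. We show that this is impossible.

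Take $Y$ as in Lemma \ref{lbs} for $k=\kappa(t)$. By lifting a standard smooth presentation, choose an affine $X\in\Sm_S$ of relative dimension $r$ such that $X_t$ is a non-empty open subset of $Y$. Let $\eta$ be the generic point of $X_t$. Choose a $k$-embedding $k(Y)\to\kappa$. Since $V$ is henselian, the resulting $\kappa$-point of $X$ lifts to a section $\sigma$ of $X_V$. By relative purity $\sigma$ has a class in $\Hom(M(X_V),\q(r)[2r])$. Let $\alpha\in\pi_{-r}E_r(X)$ be its restriction to $X_K$.

The element $\theta(\alpha)$ is the image under $\q\to R$ of the class of the tautological point in $\CH^r(X_\kappa)_\q$. By Lemmas \ref{lbs} and \ref{lval}, it has non-zero image in
$$\varinjlim_{\emptyset\ne U\subset X_t}\Hom(M(U_\kappa),R(r)[2r])=\pi_{-r}\Gamma_\eta H_r=\pi_{-r}\Gamma_\eta A_r.$$
So $E\to A$ is non-zero. This contradiction proves (P1). In particular $\delta$ strictly decreases under specialization. For noetherian $S$ this finishes the proof.

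\emph{Condition (P2).} Let $\Sigma\subset S$ be quasi-compact and stable under generization. We claim that if $\delta$ is a grading of $\spe\oo_{S,y}$ for all $y\in\Sigma$, then it is a grading of $\Sigma$.

Let $s\in\Sigma$, and let $i:T\to S$ be a closed subscheme that isolates $s$. Put $E=i_*\q$ and $E'=\tau_{\ge-\delta(s)}E$. For $z\in S$ we have $\Gamma_zE'_0=\tau_{\ge\delta(z)-\delta(s)}\Gamma_zE_0$. Taking $z=s$, we find an open $U\ni s$ and a class $\alpha\in\pi_0(E'_0)_T(U)$ that maps to $1\in H^0(T\cap U,\q)$. Suppose that $y\in\Sigma\cap T\cap U$ satisfies $\delta(y)>\delta(s)$. Then $\pi_0\Gamma_zE'_0=0$ for all generizations $z$ of $y$. By Lemma \ref{ldev}, $\alpha$ vanishes near $y$. Hence $1=0$ in $H^0(\spe\kappa(y),\q)$, which is absurd. So $\delta\le\delta(s)$ on $\Sigma\cap T\cap U$, and the claim follows.

By (Q), the claim applies to the punctured spectrum of $\oo_{S,y}$, and $y$ is constructible in $\spe\oo_{S,y}$. Thus $\delta$ grades $\spe\oo_{S,y}$ as soon as it grades the local schemes of all proper generizations of $y$. There is no infinite chain of proper generizations: such a chain would have a common generization, while $\delta$ would be unbounded above on it. By well-founded induction $\delta$ grades every local scheme of $S$. The claim for $\Sigma=S$ now gives (P2).
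\end{proof}

\subsection{Stalks at fields, connectivity, and Cousin complexes}\label{sapp}

Let $S$ be noetherian. For $f:U\to S$ separated of finite type, let $M^{BM}(U)\in\SH(S)$ be the image of the unit under $f_!$. Let $L$ be a finitely generated extension of some $\kappa(s)$, and put $\delta(L)=\delta(s)+\trdeg(L/\kappa(s))$. As in \cite{bon}, for $E\in\SH(S)$ we set
$$E^l_j(L)=\varinjlim_U\Hom(M^{BM}(U),E\{j\}[l]),$$
where $U$ runs through the non-empty affine open subsets of an integral model of $L$ of finite type over $S$.

\begin{coro}\label{cbon}
Let $S$ be noetherian, and let $\delta$ strictly decrease under specialization. An object $E\in\SH(S)$ is non-negative (respectively, non-positive) for $t^\delta$ if and only if $E^l_j(L)=0$ for all $L$, all $j$, and all $l>-\delta(L)$ (respectively, all $l<-\delta(L)$).
\end{coro}
\begin{proof}
Let $x$ be a point of a smooth $S$-scheme $X$ of relative dimension $d$. Put $L=\kappa(x)$, and let $Z$ be the closure of $x$. On a small affine $U\ni x$ the tangent bundle is trivial. Localization and relative purity then give
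$$M(U/(U\setminus Z))\simeq M^{BM}(Z\cap U)\{d\}[d]\quad\text{in }\SH(S).$$
Hence $\pi_i\Gamma_xE_j\simeq E^{-i-d}_{j-d}(L)$, while $w(x)=\delta(L)-d$. Every $L$ is the residue field of a point of some $\af^d_S$.
\end{proof}

For the schemes and dimension functions considered in \cite{bon}, these are the conditions of \cite[Theorem 3.1.2(I.1)]{bon}. So in that case $t^\delta$ on $\DM(S)$ is Bondarko's $t_{hom}(S)$.

Next we obtain the connectivity theorems of \cite{mo} and \cite{dr} without homotopy invariance.

\begin{coro}\label{cconn}
1. Let $S$ be noetherian, and let $E\in\MS(S)$ lie in the closure of the objects $M(Y)\{j\}$ under colimits and extensions. Then $\pi_i(E_j)^h_x=0$ for all $j$, all $x$ over $s\in S$, and all $i<-\dim\oo_{S,s}$.

2. Let $S$ be zero-dimensional, for example the spectrum of a field. Then $\MS(S)$ has a non-degenerate $t$-structure for which $E$ is non-negative (respectively, non-positive) if and only if the Nisnevich homotopy sheaves of all the $E_j$ vanish in negative (respectively, positive) degrees. All the objects $M(Y)\{j\}$ are non-negative.
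\end{coro}
\begin{proof}
In part 1 take $\delta(s)=-\dim\oo_{S,s}$, and in part 2 take $\delta=0$. In both cases $w\le0$, so $M(Y)\{j\}\ge0$ by Theorem \ref{tmain}(II.1). Part II.3 of the theorem now gives part 1, and also the description of the non-negative objects in part 2.

If $\delta=0$ and $E\le0$, then $E_j(X)\le0$ for all $X$ by Lemma \ref{ldev}. So the henselian stalks are $t$-exact. They are jointly conservative by parts II.2 and II.3 of the theorem. Hence they detect the non-positive objects as well.
\end{proof}

Finally, let $S$ be noetherian and let $\delta$ be a bounded perversity. For $E\in\MS(S)$ and $X\in\Sm_S$, filter $E_j(X)$ by the supports $Z$ with $w(Z)\le p$. This finite filtration gives a spectral sequence
$$E^1_{p,q}=\bigoplus_{x\in X,\ w(x)=p}\pi_{p+q}\Gamma_xE_j\ \Longrightarrow\ \pi_{p+q}E_j(X),$$
whose rows are the Cousin complexes of $E_j$. Let $\pi^\delta_qE$ be the $q$th homotopy object of $E$ for $t^\delta$.

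\begin{coro}
There is a natural isomorphism $E^2_{p,q}\simeq\pi_p\big((\pi^\delta_qE)_j(X)\big)$. In particular, the homology groups of the Cousin complexes of $E_j$ are contravariant for all morphisms in $\Sm_S$, and they have long exact sequences for smooth blow-ups.
\end{coro}
\begin{proof}
By Theorem \ref{tmain}, the morphisms $E\leftarrow\tau_{\ge q}E\to(\pi^\delta_qE)[q]$ induce isomorphisms on the $q$th row of the first page. For the last object all other rows vanish, so its spectral sequence degenerates at $E^2$.
\end{proof}

\begin{rema}
The last corollary applies to algebraic $K$-theory over a singular or non-reduced $S$. This theory is represented in $\MS(S)$ by \cite{ahi,atiyah}, and in general it is not $\af^1$-invariant.
\end{rema}

\end{document}
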